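# A short proof that the gradient flow of a distance function stays singular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albano, Cannarsa, Nguyen and Sinestrari proved that the singular set of a Riemannian distance function is invariant under the generalized gradient flow. They deduced that a bounded domain has the homotopy type of this set. We prove the invariance from one elementary two-point inequality and Gronwall's lemma. The proof uses no curvature comparison, no second derivatives of the distance to the boundary, and no approximation of the function or of its flow. The method also gives global propagation of singularities for Tonelli Hamiltonians of class $C^3$.

## 1. Introduction

Let $M$ be a complete connected smooth Riemannian manifold, and let $\Omega\subset M$ be an open set with nonempty boundary. No regularity of $\partial\Omega$ is assumed. Put $u=d(\cdot,\partial\Omega)$, and let $\Sigma$ be the set of points of $\Omega$ where $u$ is not differentiable. The superdifferential of $u$ is
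$$
D^+u(x)=\{p\in T_xM:\ u(\exp_x h)\le u(x)+\langle p,h\rangle+o(|h|)\}.
$$
A *gradient curve* is a Lipschitz curve $\gamma$ in $\Omega$ with $\gamma'\in D^+u(\gamma)$ almost everywhere.

**Theorem 1.** *Let $\gamma:[s,t]\to\Omega$ be a gradient curve. If $\gamma(s)\in\Sigma$, then $\gamma(t)\in\Sigma$.*

**Theorem 2.** *If $\Omega$ is bounded, the inclusion $\Sigma\hookrightarrow\Omega$ is a homotopy equivalence.*

These are the main results of Albano, Cannarsa, Nguyen and Sinestrari [2]. Theorem 1 contains their Theorem 3.7 (open subsets of $\mathbb R^n$) and Theorem 4.5 (bounded open subsets of $M$). Theorem 2 is their Theorem 5.3.

### Previous proofs

Lieutier [12] treated bounded open subsets of $\mathbb R^n$. On manifolds, I know of two proofs of Theorem 1.

* **Comparison geometry [2].** One first shows, using [9], that a gradient curve has a right derivative everywhere, and that this derivative is right-continuous and has minimal norm in $D^+u$. Hessian comparison for $\cosh(\alpha u)$ and parallel transport then give a differential inequality for difference quotients of $\gamma$. This inequality is regularized, integrated, and passed through two limits.

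* **Mollification [7].** This proof, by Cannarsa, Cheng, Hong and Wei, is the simplest I know of. It follows work of Albano, Cannarsa, Cheng and Mendico on the torus [1]. One uses Alexandrov's theorem to differentiate the eikonal equation almost everywhere. The resulting Hessian bound is mollified with kernels from [9], adapted to a chosen supergradient, and the errors caused by the metric are estimated. Gronwall's lemma is applied to the smoothed flows. Compactness and uniqueness identify their limit with $\gamma$.

Cannarsa, Cheng and Fathi [5] proved Theorem 2, and a version for unbounded sets, with a different deformation built from the Lax–Oleinik semigroup. That argument does not give Theorem 1.

### What is new

The new step is the Lemma in Section 3. It bounds the strength of the singularity at a point $x$ by the failure of $u$ to grow at unit rate from $x$ to any nearby point. It does not mention the flow, and it is proved by using the $1$-Lipschitz property of $u$ at a well-chosen point. Theorem 1 follows by applying it to two points of $\gamma$.

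None of the tools in the two proofs above is needed, apart from semiconcavity and Gronwall's lemma. The semiconcavity constant can be arbitrary. About $\gamma$ we use only its definition, and not even uniqueness.

Section 2 lists textbook facts, which are proved in the Appendix. Section 3 proves Theorem 1, and Section 4 deduces Theorem 2 as in [2]. Section 5 is not needed for either theorem. It applies the method to an open question from [6, 7].

### Ideas taken from elsewhere

Following the quantity $1-|p|^2$ along the flow is the idea of [2], and an exponential bound like (5) below also follows from the earlier proofs. Comparing $u$ with $d^2/2r$ is the Lax–Oleinik device used in [4, 5]. The choice of $h$ in the Lemma is the classical one behind Glaeser's inequality for nonnegative functions [11]. Estimating a gradient curve against one of its later points is familiar from Alexandrov geometry [13].

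## 2. Standard facts

**(A)** For $x\in\Omega$, the set $D^+u(x)$ is the convex hull of a nonempty compact set $E(x)$ of unit vectors, the arrival velocities of the shortest geodesics from $\partial\Omega$ to $x$. It is a single point if and only if $x\notin\Sigma$. The graph of $D^+u$ over $\Omega$ is closed.

**(B)** For each compact $K\subset\Omega$ there are $A,\rho>0$, with $\rho$ below the injectivity radius on $K$, such that for $x\in K$, $p\in D^+u(x)$ and $h,w\in T_xM$ of norm at most $\rho$,
$$
u(\exp_xh)\le u(x)+\langle p,h\rangle+A|h|^2, \tag{1}
$$
$$
d(\exp_xh,\exp_xw)^2\le |w-h|^2+A|w|\,|h|^2. \tag{2}
$$
Inequality (1) is local semiconcavity, and (2) is Taylor's formula for $d^2$ near the diagonal.

We measure the singularity at $x$ by
$$
\sigma(x)=\max_{p\in D^+u(x)}\big(1-|p|^2\big)\in[0,1].
$$
By (A), $\sigma$ is upper semicontinuous. Also $\Sigma=\{\sigma>0\}$, since the midpoint of two distinct unit vectors has norm less than $1$.

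A gradient curve has speed at most $1$ by (A), and it satisfies
$$
(u\circ\gamma)'=|\gamma'|^2\quad\text{a.e.} \tag{3}
$$
Indeed, for almost every $\tau$ the function $u\circ\gamma$ is differentiable at $\tau$, and the definition of $D^+u$ gives $u(\gamma(\tau+\varepsilon))-u(\gamma(\tau))\le\varepsilon|\gamma'(\tau)|^2+o(|\varepsilon|)$ for both signs of $\varepsilon$.

## 3. Proof of Theorem 1

Fix a compact set $K\subset\Omega$, take $A,\rho$ from (B), and put $C=3A$.

**Lemma.** *If $x\in K$, $0<r\le\rho/2$ and $d(x,y)\le r$, then*
$$
\sigma(x)\le\Big(\frac1r+C\Big)\Delta,\qquad\text{where}\quad
\Delta=r+\frac{d(x,y)^2}{r}-2\big(u(y)-u(x)\big).
$$

*Proof.* Write $y=\exp_x(rv)$ with $|v|\le1$, and put $\Lambda=1/r+C$. Let $e\in E(x)$ and $z=\exp_xh$ with $|h|\le\rho$. Since $u$ is $1$-Lipschitz,
$$
2\big(u(y)-u(z)\big)\le 2d(z,y)\le r+\frac{d(z,y)^2}{r}.
$$
Bounding $u(z)$ by (1) and $d(z,y)^2$ by (2), we get
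$$
0\le\Delta+2\langle e-v,h\rangle+\Lambda|h|^2 .
$$
Choose $h=(v-e)/\Lambda$, which has norm at most $2r\le\rho$. Then
$$
\Lambda\Delta\ \ge\ |e-v|^2=1-2\langle e,v\rangle+|v|^2 .
$$
The last expression is affine in $e$. So by (A), every $p\in D^+u(x)$ satisfies
$$
\Lambda\Delta\ \ge\ 1-2\langle p,v\rangle+|v|^2\ \ge\ 1-|p|^2. \qquad\square
$$

*Proof of Theorem 1.* Take $K=\gamma([s,t])$. By subdividing the interval we may assume $0<t-s\le\rho/2$. For $0<r\le t-s$, consider the average
$$
m(r)=\frac1r\int_{t-r}^t\sigma(\gamma(\tau))\,d\tau ,
$$
which is locally Lipschitz in $r$. Apply the Lemma to $x=\gamma(t-r)$ and $y=\gamma(t)$. By Cauchy–Schwarz and (3),
$$
\frac{d(x,y)^2}{r}\le\int_{t-r}^t|\gamma'|^2=u(y)-u(x).
$$
Hence $\Delta\le\int_{t-r}^t(1-|\gamma'|^2)\le r\,m(r)$, and the Lemma gives
$$
\sigma(\gamma(t-r))\le(1+Cr)\,m(r)\qquad\text{for all }r\in(0,t-s]. \tag{4}
$$
For almost every $r$ the left side equals $(rm)'=m+rm'$. Thus $m'\le Cm$, so $e^{-Cr}m(r)$ is nonincreasing. Upper semicontinuity gives $\limsup_{r\to0}m(r)\le\sigma(\gamma(t))$. Therefore $m(r)\le e^{Cr}\sigma(\gamma(t))$, and (4) with $r=t-s$ yields
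$$
\sigma(\gamma(s))\le e^{2C(t-s)}\,\sigma(\gamma(t)). \tag{5}
$$
Since $\Sigma=\{\sigma>0\}$, the theorem follows. $\square$

The only constant whose value matters is the coefficient $1$ of $1/r$ in the Lemma. It comes from $d^2$ at small scales, where every metric is Euclidean to leading order. The curvature and the semiconcavity constant of $u$ affect only $C$. This is why no comparison theorem is needed.

## 4. Proof of Theorem 2

We first recall why gradient curves form a continuous semiflow.

**Existence.** We use Peano's theorem for differential inclusions [3, Chapter 2, §1]: if a locally bounded set-valued map $F$ on an open subset of $\mathbb R^n$ has closed graph and nonempty convex values, then $x'\in F(x)$ has a local Lipschitz solution from every initial point. By (A), this applies to $D^+u$ in a chart.

By (3), a gradient curve starting in $K=\{x\in\Omega:u(x)\ge a\}$, where $a>0$, stays in $K$. This set is compact because $\Omega$ is bounded and $M$ is complete. So the curve extends to $[0,\infty)$.

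**Uniqueness and continuity.** Let $\gamma_1,\gamma_2$ be gradient curves in $K$, and put $\delta=d(\gamma_1,\gamma_2)$. While $\delta<\rho$, the first variation formula and the sum of the inequalities (1) at $\gamma_1$ and $\gamma_2$ give
$$
\tfrac12(\delta^2)'=-\langle\gamma_1',\exp_{\gamma_1}^{-1}\gamma_2\rangle-\langle\gamma_2',\exp_{\gamma_2}^{-1}\gamma_1\rangle\le2A\delta^2\quad\text{a.e.}
$$
Hence $\delta(t)\le e^{2At}\delta(0)$ whenever the right side is less than $\rho$. So the gradient curve $t\mapsto\Phi_t(x)$ starting at $x$ is unique, and $\Phi$ is continuous on $[0,\infty)\times\Omega$.

**The homotopy.** Let $T=\sup_\Omega u<\infty$, and suppose $\Phi_T(x)\notin\Sigma$. By Theorem 1 the curve $\Phi_t(x)$ avoids $\Sigma$ for $0\le t\le T$, so it has unit speed. Then (3) gives $u(\Phi_T(x))=u(x)+T>T$, which is impossible.

Thus $\Phi_T$ maps $\Omega$ into $\Sigma$. The maps $\Phi_t$, $0\le t\le T$, join the identity to $\Phi_T$, and by Theorem 1 each of them maps $\Sigma$ into $\Sigma$. So $\Phi_T:\Omega\to\Sigma$ is a homotopy inverse of the inclusion. $\square$

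## 5. A further application: Tonelli Hamiltonians

The mollification proof does not extend to Finsler metrics, as its authors point out. Global propagation of singularities for general Tonelli Hamiltonians is stated as an open problem in [6] and [7]. The argument of Section 3 settles it for Hamiltonians of class $C^3$. The problem is posed there for class $C^2$, and I make no claim at that regularity.

In this section $M$ is a closed manifold, and $H\in C^3(T^*M)$ is superlinear in $p$ with $H_{pp}>0$. Its Lagrangian $L$ is then also $C^3$. Let $u$ be a viscosity solution of $H(x,Du)=0$, and regard $D^+u$ as a set of covectors. We use the following standard facts [8, 10].

* In charts, $u$ is semiconcave with linear modulus, and $D^+u$ is bounded with closed graph.
* The set $D^+u(x)$ is the convex hull of its elements $e$ with $H(x,e)=0$. It is a single point exactly when $u$ is differentiable at $x$.
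* Every Lipschitz curve $c:[0,r]\to M$ satisfies $u(c(r))-u(c(0))\le\int_0^rL(c,c')$.
* The least action $S_r(x,y)$ from $x$ to $y$ in time $r$ is attained by a solution of the Euler–Lagrange equation.

A curve giving equality in the third fact is *calibrated*. A *cut point* is a point at which no calibrated curve starts. Put $\sigma(x)=\max_{p\in D^+u(x)}(-H(x,p))\ge0$. As before, $\sigma$ is upper semicontinuous and is positive exactly at the singular points.

**Theorem 3.** *There is a constant $C$ such that (5) holds, for all $0\le s<t$, along every Lipschitz curve $\gamma:[0,\infty)\to M$ with $\gamma'\in H_p(\gamma,D^+u(\gamma))$ a.e. If $\gamma(0)$ is a singular point or a cut point, then $\gamma(t)$ is singular for all $t>0$.*

*Proof.* The speeds of these curves are bounded by some $R$. We first prove the analogue of the Lemma: for small $r$ and $d(x,y)\le Rr$,
$$
\sigma(x)\le\Big(\frac1r+C\Big)\Delta,\qquad\text{where}\quad\Delta=S_r(x,y)+u(x)-u(y). \tag{6}
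$$
All constants below are independent of $x,y,r$.

Let $c$ attain $S_r(x,y)$, and put $v=c'(0)$. Comparison with a geodesic bounds $S_r(x,y)/r$ from above. So $c'$ is bounded at some time by superlinearity, and at all times by conservation of energy. For small $r$ we may work in one of finitely many fixed charts, where the Euler–Lagrange equation also bounds $c''$.

For $h$ in a fixed large ball, the curve $c_h(\tau)=c(\tau)+(r-\tau)h$ joins $x+rh$ to $y$. Set
$$
G(h)=\frac1r\int_0^rL(c_h,c_h')\,d\tau-L(x,v-h).
$$
The Euler–Lagrange equation gives
$$
DG(0)=\frac1r\int_0^r\frac{d}{d\tau}\big[(r-\tau)L_v(c,c')\big]\,d\tau+L_v(x,v)=0 .
$$
Also $D^2G=O(r)$, because $(c_h,c_h')=(x,v-h)+O(r)$ and $L_{vv}$ is locally Lipschitz. Hence $G(h)\le G(0)+O(r|h|^2)$.

Let $e\in D^+u(x)$ with $H(x,e)=0$. Combining the bound on $G$ with $u(y)-u(x+rh)\le\int_0^r L(c_h,c_h')$ and semiconcavity, we get
$$
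0\le\frac\Delta r+e\cdot h+L(x,v-h)-L(x,v)+C_1r|h|^2 .
$$
Choose $h=v-w$, where $w=H_p(x,e)$. Then $L(x,w)=e\cdot w$ and $L_v(x,w)=e$. The first identity turns the inequality into
$$
L(x,v)-e\cdot v\le\frac\Delta r+C_1r|h|^2 .
$$
Since $L_{vv}>0$, the two identities show that the left side is at least $\kappa|h|^2$ for a constant $\kappa>0$. Therefore, for small $r$,
$$
L(x,v)-e\cdot v\le\Big(\frac1r+C\Big)\Delta .
$$
This inequality is affine in $e$, so it holds for every $p\in D^+u(x)$. As $L(x,v)-p\cdot v\ge-H(x,p)$, we obtain (6).

Now let $\gamma'=H_p(\gamma,p)$ with $p\in D^+u(\gamma)$. The proof of (3) gives $(u\circ\gamma)'=p\cdot\gamma'$ a.e., and so
$$
L(\gamma,\gamma')-(u\circ\gamma)'=-H(\gamma,p)\le\sigma(\gamma)\quad\text{a.e.} \tag{7}
$$
For $x=\gamma(t-r)$ and $y=\gamma(t)$, this gives $\Delta\le r\,m(r)$. Then (4) and (5) follow exactly as in Section 3, and (5) extends to long intervals by subdivision.

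Finally, suppose $\gamma(t)$ is not singular for some $t>0$. By (5), $\sigma\circ\gamma=0$ on $[0,t]$. By (7), $\gamma$ is calibrated on $[0,t]$. So $\gamma(0)$ is neither a singular point nor a cut point. $\square$

## Appendix. Proofs of (A) and (B)

We return to $u=d(\cdot,\partial\Omega)$. Recall that $d^2$ is smooth near the diagonal, where the gradient of $d(\cdot,y)^2$ at $x$ is $-2\exp_x^{-1}y$. Given a compact $K\subset\Omega$, choose $\rho$ so small that $2\rho<\min_Ku$ and that $4\rho$ is below the injectivity radius on the $2\rho$-neighbourhood of $K$.

**Inequality (2).** The function $f=d(\exp_xh,\exp_xw)^2-|w-h|^2$ is smooth in $(x,w,h)$. It vanishes when $w=0$, so $\partial_h^2f=O(|w|)$, uniformly for $x\in K$. Both $f$ and $\partial_hf$ vanish when $h=0$. Taylor's formula in $h$ gives (2).

**Inequality (1) on the convex hull of $E(x)$.** We have
$$
E(x)=\{e\in T_xM:\ |e|=1,\ \exp_x(-u(x)e)\in\partial\Omega\}.
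$$
This set is nonempty by the Hopf–Rinow theorem, and $E$ has closed graph. For $x\in K$ and $e\in E(x)$, put $q=\exp_x(-2\rho e)$. The triangle inequality gives
$$
u\le u(x)-2\rho+d(q,\cdot).
$$
At $x$, the function $d(q,\cdot)$ has value $2\rho$ and gradient $e$. On the closed $\rho$-ball about $x$ it takes values in $[\rho,3\rho]$, so its Hessian there is bounded independently of $x$ and $e$. Taylor's formula gives (1) for $p=e$, hence for all $p\in\operatorname{co}E(x)$. In particular $\operatorname{co}E(x)\subset D^+u(x)$.

**Fact (A).** We claim that
$$
u(\exp_xh)=u(x)+\min_{e\in E(x)}\langle e,h\rangle+o(|h|). \tag{8}
$$
The upper bound was just proved. For the lower bound, let $h_k\to0$, $x_k=\exp_xh_k$ and $e_k\in E(x_k)$. Along a subsequence, $e_k\to e\in E(x)$. The case of (1) already proved, applied at $x_k$, gives
$$
u(x)\le u(x_k)+\langle e_k,\exp_{x_k}^{-1}x\rangle+O(|h_k|^2)=u(x_k)-\langle e,h_k\rangle+o(|h_k|).
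$$
Every sequence $h_k\to0$ has such a subsequence, so (8) holds.

By (8), each $p\in D^+u(x)$ satisfies $\langle p,h\rangle\ge\min_{e\in E(x)}\langle e,h\rangle$ for all $h$. By convex separation, $p\in\operatorname{co}E(x)$. Thus $D^+u(x)=\operatorname{co}E(x)$, and (1) holds as stated. Formula (8) also shows that $u$ is differentiable at $x$ exactly when $E(x)$ is a single point. Passing to the limit in (1) shows that the graph of $D^+u$ is closed. $\square$

## References

1. P. Albano, P. Cannarsa, W. Cheng, C. Mendico, *Long-time behavior of generalized gradient flows of solutions to Hamilton–Jacobi equations*, arXiv:2410.20943.
2. P. Albano, P. Cannarsa, K. T. Nguyen, C. Sinestrari, *Singular gradient flow of the distance function and homotopy equivalence*, Math. Ann. 356 (2013), 23–43. Theorem numbers refer to arXiv:1109.5375.
3. J.-P. Aubin, A. Cellina, *Differential Inclusions*, Springer, 1984.
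4. P. Cannarsa, W. Cheng, *Generalized characteristics and Lax–Oleinik operators: global theory*, Calc. Var. Partial Differential Equations 56 (2017).
5. P. Cannarsa, W. Cheng, A. Fathi, *Singularities of solutions of time dependent Hamilton–Jacobi equations. Applications to Riemannian geometry*, Publ. Math. IHÉS 133 (2021), 327–366; arXiv:1912.04863.
6. P. Cannarsa, W. Cheng, J. Hong, K. Wang, *Variational construction of singular characteristics and propagation of singularities*, arXiv:2409.00961.
7. P. Cannarsa, W. Cheng, J. Hong, W. Wei, *Global propagation of singularities for magnetic mechanical systems*, arXiv:2509.13433.
8. P. Cannarsa, C. Sinestrari, *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control*, Birkhäuser, 2004.
9. P. Cannarsa, Y. Yu, *Singular dynamics for semiconcave functions*, J. Eur. Math. Soc. 11 (2009), 999–1024.
10. A. Fathi, *Weak KAM Theorem in Lagrangian Dynamics*, lecture notes, 2008.
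11. G. Glaeser, *Racine carrée d'une fonction différentiable*, Ann. Inst. Fourier 13 (1963), 203–210.
12. A. Lieutier, *Any open bounded subset of $\mathbb R^n$ has the same homotopy type as its medial axis*, Computer-Aided Design 36 (2004), 1029–1046.
13. A. Petrunin, *Semiconcave functions in Alexandrov's geometry*, Surveys in Differential Geometry 11 (2007), 137–201.
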